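# A short proof of local asymptotic selective normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selection models describe data that are analyzed only because they passed a screening rule. García Rasines and Young showed that, for independent samples from a regular parametric family, these models are locally approximated by Gaussian selection models. We give a simpler proof of their theorem. Truncating the likelihood ratio bounds the selection probability from below, and the same bound for the complementary rule gives the matching upper bound. The argument uses neither uniform integrability nor contiguity, and it removes the exponential moment assumption of the original statement. We also include a short proof of the central limit theorem in total variation, which the original argument quotes.

## 1 Introduction

When the data decide which question is asked, inference has to account for that decision. The conditional approach (Fithian et al., 2014) does so by working with the distribution of the data given the outcome of the selection step. The resulting selection models are best understood for Gaussian observations (Lee et al., 2016). For particular classes of selection rule, Gaussian procedures are also known to be valid in large non-Gaussian samples: see Tian and Taylor (2018) and Tibshirani et al. (2018).

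A general result of this kind is Theorem 1 of García Rasines and Young (2023), which extends the Local Asymptotic Normality (LAN) of Le Cam (1960) to selection models. The difficulty is to approximate the probability of selection at a local alternative. Their proof writes this probability in terms of a likelihood ratio and replaces the ratio by its LAN approximation. Since both are unbounded, it assumes that the score has a moment generating function, expands the logarithm of that function to obtain uniform integrability, and then makes two separate approximations. It also quotes a central limit theorem in total variation, proved with Malliavin calculus by Bally and Caramellino (2016). We know of no other proof of their theorem.

In this work, we observe that a lower bound on the selection probability is enough. If $p_n$ is the probability of keeping a sample, then $1-p_n$ is also a selection rule, and a lower bound for it is an upper bound for $p_n$. For a lower bound, the large values of the likelihood ratio can simply be discarded. The main step thus becomes a single chain of inequalities between bounded quantities, and the moment assumption disappears (Section 3).

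The tools are classical. Truncated likelihood ratios go back to Le Cam (1960) and remain in standard use; see, for example, Mao and Wee (2026, Appendix A.1). Passing to complements is the familiar device from the portmanteau theorem and Scheffé's lemma. The closest earlier results concern the power of tests under LAN. A test can be replaced by its conditional expectation given the normalized score (Roussas, 1972, Chapter 3), and a limit of power functions is the power function of some Gaussian test (van der Vaart, 1998, Theorem 15.1). We use neither result. Our contribution is the direct one-sided argument and the weaker hypotheses it allows.

## 2 Framework

### 2.1 Base model

Let $Y^n=(Y_1,\dots,Y_n)$ be independent and identically distributed (IID) with distribution $F_\theta$ and density $f_\theta$ relative to a measure $\mu$. The parameter ranges over an open set $\Theta\subseteq\mathbb R^p$. We fix $\theta$ and assume that the model is differentiable in quadratic mean (DQM) there, with score $\nabla l_\theta$:
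$$
\int\Big(\sqrt{f_{\theta+t}}-\sqrt{f_\theta}-\tfrac12\,t^\top\nabla l_\theta\sqrt{f_\theta}\Big)^2d\mu=o(|t|^2),\qquad t\to0 .
$$
The score then has mean zero and a finite covariance matrix $I_\theta$, which we assume to be positive definite. For a sequence $h_n\to h$, put $\theta_n=\theta+h_n/\sqrt n$ and
$$
Z_n=\frac{1}{\sqrt n}I_\theta^{-1}\sum_{i=1}^n\nabla l_\theta(Y_i),\qquad
L_n=\prod_{i=1}^n\frac{f_{\theta_n}(Y_i)}{f_\theta(Y_i)},\qquad
\Lambda_h(z)=e^{h^\top I_\theta z-\frac12h^\top I_\theta h}.
$$
Throughout, $Z\sim N(0,I_\theta^{-1})$, so that $\Lambda_h$ is the density of $Z+h$ with respect to the law of $Z$. The LAN property of the base model (van der Vaart, 1998, Theorem 7.2) states that
$$
\log L_n=\log\Lambda_h(Z_n)+o_{F_\theta}(1).\tag{1}
$$
By the central limit theorem, $Z_n$ converges in distribution to $Z$ under $F_\theta$.

### 2.2 Selection model

Selection conditions the sample on an outcome $U_n=u_n$. Its effect is described by a measurable *selection function* $p_n(y^n)\ge0$ that does not depend on the parameter. The selected sample has distribution $F_\theta^{u_n}$, with density
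$$
f_\theta(y^n\mid u_n)=\frac{p_n(y^n)}{\varphi_n(\theta)}\prod_{i=1}^nf_\theta(y_i),\qquad \varphi_n(\theta)=E_\theta[p_n(Y^n)].\tag{2}
$$
The approximating Gaussian model has a selection function $p_n^*\colon\mathbb R^p\to[0,\infty)$, which is measurable and satisfies
$$
p_n^*(Z_n)=E_\theta[p_n(Y^n)\mid Z_n]\quad\text{almost surely}.\tag{3}
$$
Its normalizing constant is
$$
\varphi_n^*(h)=E[p_n^*(Z+h)]=E[p_n^*(Z)\Lambda_h(Z)].
$$
We write $Z_n^*$ for a random vector whose density with respect to the law of $Z$ is $p_n^*/\varphi_n^*(0)$.

## 3 Asymptotic expansion of the likelihood

### 3.1 Main result

**Notation.** For $g\colon\mathbb R^p\to\mathbb R$, let $\|g\|_{\rm BL}$ be the sum of the supremum norm $\|g\|_\infty$ and the Lipschitz constant of $g$. For random vectors $X$ and $X'$, set
$$
\|X-X'\|_{\rm BL}=\sup_{\|g\|_{\rm BL}\le1}|Eg(X)-Eg(X')|,\qquad
\|X-X'\|_{\rm TV}=\sup_{A\text{ Borel}}|P(X\in A)-P(X'\in A)|.
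$$
Convergence in distribution is equivalent to convergence in the first distance (Dudley, 2002, Theorem 11.3.3). A distribution has an *absolutely continuous component* if it is not singular with respect to Lebesgue measure.

**Theorem 1.** *Let the base model be DQM at $\theta$, with $I_\theta$ positive definite. Let $p_n$ and $p_n^*$ be uniformly bounded and satisfy (3), and let $\inf_n\varphi_n(\theta)>0$. Suppose that one of the following holds:*

1. *the distribution of $\nabla l_\theta(Y_1)$ has an absolutely continuous component;*
2. *$\sup_n\|p_n^*\|_{\rm BL}<\infty$.*

*Then, for every sequence $h_n\to h$,*
$$
\log\frac{f_{\theta+h_n/\sqrt n}(Y^n\mid u_n)}{f_\theta(Y^n\mid u_n)}
=h^\top I_\theta Z_n-\frac12h^\top I_\theta h+\log\frac{\varphi_n^*(0)}{\varphi_n^*(h)}+o_{F_\theta^{u_n}}(1).\tag{4}
$$
*Moreover, when $Y^n\sim F_\theta^{u_n}$, we have $\|Z_n-Z_n^*\|_{\rm TV}\to0$ under condition 1 and $\|Z_n-Z_n^*\|_{\rm BL}\to0$ under condition 2.*

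This is the theorem of García Rasines and Young (2023) without their assumption that $M(x)=E_\theta[\exp\{x^\top\nabla l_\theta(Y_1)\}]$ is finite near the origin. The bound on $p_n^*$ is implicit in their work and cannot be omitted, as Section 3.2 explains.

The proof is in Appendix A.1. Its inputs are (1) and the convergence of $Z_n$ to $Z$ in the relevant distance. These facts concern only the base model, and they are what the theorem asserts when $p_n\equiv1$. Under condition 1, the convergence is given by the following lemma.

**Lemma 1.** *Let $X_1,X_2,\dots$ be IID in $\mathbb R^p$ with mean zero and positive definite covariance $\Sigma$, and suppose that their law has an absolutely continuous component. Then $n^{-1/2}\sum_{i=1}^nX_i$ converges to $N(0,\Sigma)$ in total variation.*

The lemma is due to Prokhorov (1952) in dimension one. To keep the argument self-contained, we prove it in Appendix A.2 by a compact form of the classical decomposition method (Bhattacharya and Ranga Rao, 1976, Section 19; Bobkov et al., 2025, Section 2).

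**Example 3.1. Weibull model.** Let $f_\theta(y)=\theta y^{\theta-1}\exp(-y^\theta)$ for $y>0$. The score is $\theta^{-1}\{1+(1-X)\log X\}$, where $X=Y_1^\theta$ is standard exponential. Hence $M(x)=\infty$ for every $x<0$, and the original theorem does not apply. The model is DQM and its score has a density, so Theorem 1 does apply.

### 3.2 The selection function outside the support

Relation (3) determines $p_n^*$ only up to a null set for $Z_n$, and a version with values in $[0,\|p_n\|_\infty]$ always exists. García Rasines and Young (2023) use $p_n^*$ as a probability in their proof, but their statement does not restrict it outside the support of $Z_n$. Under condition 2 the bound is automatic. Under condition 1 some restriction is necessary.

**Example 3.2. Exponential model.** Let $Y_i\sim\mathrm{Exp}(\theta)$ and $p_n\equiv1$, so that $Z_n=\theta^2\sqrt n(1/\theta-\bar Y_n)\le\theta\sqrt n$. Take $p_n^*(z)=1$ for $z\le\theta\sqrt n$, and $p_n^*(z)=1/P(Z>\theta\sqrt n)$ otherwise. Then $P(Z_n^*>\theta\sqrt n)\ge1/2$, and convergence in total variation fails.

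The next result identifies exactly which unbounded versions are admissible. It shows that Theorem 1 accounts for every case in which the unrestricted statement is true.

**Proposition 1.** *Assume the hypotheses of Theorem 1 with condition 1, but allow $p_n^*$ to be unbounded. Let $B=\sup_n\|p_n\|_\infty$. The conclusions of the theorem hold if and only if*
$$
e_n(h)=E[\{p_n^*(Z+h)-B\}^+]\to0\quad\text{for every }h.
$$

## 4 Discussion

The proof needs no control of the tails of the likelihood ratio. Any mass that escapes to those tails would have to appear in the probability of selection or in the probability of rejection. Each is asymptotically at least its Gaussian counterpart, and both pairs sum to one, so no mass can escape.

Independence enters only through (1) and the convergence of $Z_n$. The same proof therefore applies to any dominated sequence of models in which (1) holds and $Z_n$ converges in distribution to $Z$, such as fixed-design regression models with the LAN property. In that setting, condition 1 is replaced by $\|Z_n-Z\|_{\rm TV}\to0$. As in the original theorem, vanishing selection probabilities are not covered, because the approximation (7) below is additive.

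## A Appendix

### A.1 Proof of Theorem 1

Dividing $p_n$ and $p_n^*$ by a common constant, we may assume that both take values in $[0,1]$. We abbreviate $p_n(Y^n)$ to $p_n$.

**Step 1: comparison at $\theta$.** For Borel functions $g$, let $\|g\|$ denote $\|g\|_\infty$ under condition 1 and $\|g\|_{\rm BL}$ under condition 2. In both cases $\|g_1g_2\|\le\|g_1\|\,\|g_2\|$ and $C=\sup_n\|p_n^*\|<\infty$. Also,
$$
\delta_n=\sup_{\|g\|\le1}|E_\theta g(Z_n)-Eg(Z)|\to0 .
$$
This is Lemma 1 with $X_i=I_\theta^{-1}\nabla l_\theta(Y_i)$ in the first case, and the ordinary central limit theorem in the second. By (3), $E_\theta[p_n\,g(Z_n)]=E_\theta[p_n^*(Z_n)g(Z_n)]$, and so
$$
\big|E_\theta[p_n\,g(Z_n)]-E[p_n^*(Z)g(Z)]\big|\le C\delta_n\|g\|.\tag{5}
$$

**Step 2: comparison at $\theta_n$.** Fix $K>0$ and let $g=\min(\Lambda_h,K)$. The map $x\mapsto\min(e^x,K)$ is bounded and Lipschitz. Hence $\|g\|<\infty$ and, by (1) and bounded convergence, $E_\theta|\min(L_n,K)-g(Z_n)|\to0$. Therefore
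$$
\begin{aligned}
\varphi_n(\theta_n)&\ge E_\theta[p_n\min(L_n,K)]\\
&=E_\theta[p_n\,g(Z_n)]+o(1)\\
&=E[p_n^*(Z)g(Z)]+o(1)\\
&\ge\varphi_n^*(h)-E[\{\Lambda_h(Z)-K\}^+]+o(1).
\end{aligned}
$$
The first line uses $\min(L_n,K)\prod_if_\theta(Y_i)\le\prod_if_{\theta_n}(Y_i)$, the third uses (5), and the last uses $p_n^*\le1$. Since $\Lambda_h(Z)$ is integrable, letting $K\to\infty$ gives
$$
\liminf_{n\to\infty}\,\{\varphi_n(\theta_n)-\varphi_n^*(h)\}\ge0.\tag{6}
$$

We have not yet used the lower bound on $\varphi_n(\theta)$. The argument thus applies equally to $1-p_n$ and $1-p_n^*$, which take values in $[0,1]$, satisfy (3), and have $\|1-p_n^*\|\le1+C$. This replacement changes the sign of the difference in (6). Consequently,
$$
\varphi_n(\theta_n)-\varphi_n^*(h)\to0.\tag{7}
$$

**Step 3: normalization.** Taking $h_n=0$ in (7) shows that $\liminf_n\varphi_n^*(0)>0$. Then $\liminf_n\varphi_n^*(h)>0$ as well, because the Cauchy–Schwarz inequality gives
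$$
\varphi_n^*(0)^2\le E[p_n^*(Z)\Lambda_h(Z)]\;E[1/\Lambda_h(Z)]=\varphi_n^*(h)\,e^{h^\top I_\theta h}.
$$
We may therefore pass to logarithms in (7). By (2) and (1), the left side of (4) equals
$$
\log L_n+\log\frac{\varphi_n(\theta)}{\varphi_n(\theta_n)}
=\log\Lambda_h(Z_n)+\log\frac{\varphi_n^*(0)}{\varphi_n^*(h)}+o_{F_\theta}(1).
$$
Since $F_\theta^{u_n}\le F_\theta^n/\varphi_n(\theta)$, the remainder is also $o_{F_\theta^{u_n}}(1)$. This proves (4).

Finally, let $\|g\|\le1$. Applying (5) to $g$ and to the constant function $1$, we obtain
$$
\big|E_\theta[g(Z_n)\mid u_n]-Eg(Z_n^*)\big|
=\left|\frac{E_\theta[p_n\,g(Z_n)]}{\varphi_n(\theta)}-\frac{E[p_n^*(Z)g(Z)]}{\varphi_n^*(0)}\right|
\le\frac{2C\delta_n}{\varphi_n(\theta)}\to0 .
$$
The bound is uniform in $g$, which proves both convergence statements. ∎

### A.2 Proof of Lemma 1

Let $\nu$ be the law of $X_1$, let $q$ be the $N(0,\Sigma)$ density, and denote Fourier transforms by hats. Truncating the density of the absolutely continuous component at $1$, write $\nu=\alpha+\beta$. Here $\alpha$ is a nonzero measure with a bounded density, and $\beta$ is a nonnegative measure of mass $b<1$. In particular, $\hat\alpha\in L^2$.

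There are constants $c,\varepsilon>0$ and $r<1$ such that
$$
\max\{|\hat\nu(s)|,|\hat\beta(s)|\}\le
\begin{cases}e^{-c|s|^2},&|s|\le\varepsilon,\\ r,&|s|>\varepsilon.\end{cases}
$$
The first bound follows from $\hat\nu(s)=1-s^\top\Sigma s/2+o(|s|^2)$ and $|\hat\beta|\le b$. For the second, the left side is at most $|\hat\alpha(s)|+b$. Since $\alpha$ has a density, $|\hat\alpha|$ is continuous, vanishes at infinity, and is strictly less than $1-b$ at every $s\neq0$.

Let $\rho_n$ be the image of the nonnegative measure $\nu^{*n}-\beta^{*n}$ under $x\mapsto x/\sqrt n$. It is bounded above by the law of $S_n=n^{-1/2}\sum_{i=1}^nX_i$, and for each $t$,
$$
\hat\rho_n(t)=\hat\nu(t/\sqrt n)^n-\hat\beta(t/\sqrt n)^n\to\hat q(t).
$$
For $|t|\le\varepsilon\sqrt n$ we have $|\hat\rho_n(t)|\le2e^{-c|t|^2}$. On the remaining region, the inequality $|x^n-y^n|\le n|x-y|\max(|x|,|y|)^{n-1}$ gives
$$
\int_{|t|>\varepsilon\sqrt n}|\hat\rho_n(t)|^2\,dt\le n^{2+p/2}\,r^{2n-2}\int|\hat\alpha(s)|^2\,ds\to0 .
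$$
By dominated convergence, $\hat\rho_n\to\hat q$ in $L^2$. By Plancherel's theorem, $\rho_n$ has a density $q_n\ge0$, and $q_n\to q$ in $L^2$, hence in measure. For every Borel set $A$,
$$
\int_Aq-P(S_n\in A)\le\int(q-q_n)^+ .
$$
The right side tends to zero by dominated convergence, since its integrand is at most $q$. Replacing $A$ by its complement gives the same bound for the opposite difference. ∎

### A.3 Proof of Proposition 1

The function $\min(p_n^*,B)$ also satisfies (3), so Theorem 1 applies to it. Call its normalizing constant $\bar\varphi_n(h)$. Then $\varphi_n^*=\bar\varphi_n+e_n$ and $\bar\varphi_n\le B$. By Step 3 above, $\liminf_n\bar\varphi_n(h)>0$.

Suppose that $e_n(h)\to0$ for all $h$. Then $\varphi_n^*(h)/\bar\varphi_n(h)\to1$, and the two selective Gaussian laws are within $e_n(0)/\varphi_n^*(0)\to0$ of each other in total variation. Both conclusions therefore carry over to $p_n^*$.

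Conversely, suppose that the conclusions hold for $p_n^*$. The set $\{p_n^*>B\}$ has probability zero for $Z_n$, and probability at least $e_n(0)/\{B+e_n(0)\}$ for $Z_n^*$. Hence $e_n(0)\to0$. Subtracting the two versions of (4) now gives $\varphi_n^*(h)/\bar\varphi_n(h)\to1$, that is, $e_n(h)\to0$. ∎
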